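\documentclass[11pt]{amsart}
\usepackage{enumerate,amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\IO}{I\Omega}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\srep}{srep}
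\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}

\title[Fixed loci in symplectic varieties]{Rational singularities of fixed loci in symplectic varieties and of symmetric orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14B05, 14L30, 16G20, 16G70, 14J42}
\keywords{Symplectic singularity, rational singularity, symmetric quiver, orbit closure, quiver variety, Hodge module}

\begin{document}

\begin{abstract}
Let a reductive group act on an affine variety with symplectic singularities, rescaling the symplectic form by a character of infinite order. We prove that every stratum closure of the fixed locus has rational singularities after normalization. No symplectic resolution is assumed. We then realize the orbit closures of orthogonal and symplectic modules over any representation-directed algebra with an anti-involution as such stratum closures. Their normalizations therefore have rational singularities. For symmetric quivers of finite type, this shows that the Cohen--Macaulay property can fail only through a failure of normality.
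\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}
The ground field in this paper is $\CC$.

Singularities of quiver orbit closures are usually studied by comparison with Borel orbit closures in a homogeneous space. This is how one knows that orbit closures of Dynkin types $A$ and $D$ are normal and Cohen--Macaulay \cite{BZ01,BZ02}. Kinser, Lanini and Rajchgot \cite{KLR} found such a comparison for the symmetric quivers of finite type introduced by Derksen and Weyman \cite{DW02}. Depending on a sign $\epsilon$, the homogeneous space is $GL(2d)/O(2d)$ or $GL(2d)/Sp(2d)$. For $\epsilon=-1$ they deduce from work of Brion \cite{Brion01,Brion03} that orbit closures have rational singularities. For $\epsilon=1$ orbit closures can be neither normal nor Cohen--Macaulay \cite{Lovett,Lorincz,KLR}.

This leaves two problems. The first is to find what remains true when $\epsilon=1$. The second is to treat cases in which no homogeneous space is available for comparison. These include quivers of type $E$, where results have been obtained for special classes of orbits \cite{Sutar,LW19}, and most symmetric quivers with relations.

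We address both problems by placing the orbit closure inside a \emph{singular symplectic} variety, as part of the fixed locus of a group $\Gamma$ that rescales the symplectic form.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Orbits & Symplectic variety & $\Gamma$ is generated by\\
\hline
in degree one of a $\ZZ$-graded Lie algebra & nilpotent cone & $\Gm$\\
of modules over a directed algebra & quiver variety & $\Gm$\\
of orthogonal or symplectic modules & quiver variety & $\Gm$ and a transposition\\
\hline
\end{tabular}
\end{center}
Our main theorem applies to all such fixed loci. It is modeled on the theorem of Hinich and Panyushev \cite{Hinich,Panyushev} that normalized nilpotent orbit closures have rational singularities, and on Kaledin's extension of that theorem to closures of symplectic leaves \cite{Kaledin}. Those proofs use the symplectic form on the leaf. That form vanishes on our fixed loci, whose normalizations need not even be $\mathbb{Q}$-Gorenstein, as determinantal varieties show.

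\subsection{Summary of results}
Symplectic varieties and their leaves are recalled in \S\ref{sec:sympl}. Reductive groups may be disconnected.

\begin{theorem}\label{thm:main}
Let $(X,\omega)$ be an affine symplectic variety. Let a reductive group $\Gamma$ act on $X$ with $\gamma^*\omega=\chi(\gamma)\omega$, where the character $\chi$ is trivial or has infinite image. Let $S$ be a symplectic leaf and let $Z^\circ$ be a connected component of $S\cap X^\Gamma$. Then the normalization of $\ol{Z^\circ}$ has rational singularities. In particular, it is Cohen--Macaulay.
\end{theorem}

The case of trivial $\chi$ is an easy consequence of Kaledin's work, so the content of the theorem is the other case. Every irreducible component of $X^\Gamma$ is one of the varieties $\ol{Z^\circ}$.

A finite-dimensional algebra is \emph{representation-directed} if it has finite representation type and its Auslander--Reiten quiver has no oriented cycles. The remaining terms in the next theorem are defined in Section~\ref{sec:symalg}.

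\begin{theorem}\label{thm:directed}
Let $A$ be a basic representation-directed algebra with an anti-involution, and let $M$ be an orthogonal or symplectic $A$-module. Then every irreducible component of the symmetric orbit closure of $M$ has a normalization with rational singularities.
\end{theorem}

We record some special cases in Section~\ref{sec:consequences}. They include symmetric quivers of finite type with either sign, and ordinary quivers of every Dynkin type.

The proof of Theorem~\ref{thm:main} uses the complexes $\IO^p_X$, which play the role of $p$-forms for intersection cohomology. On a symplectic variety they satisfy
\begin{equation}\label{eq:H}
\cH^q(\IO^p_X)=0\qquad\text{for all }q>p.
\end{equation}
For symplectic resolutions the corresponding vanishing is due to Kaledin \cite{Kaledin}. In general it follows from a symmetry stated by Tighe \cite[Theorem~6.1]{Tighe}. We claim no novelty for \eqref{eq:H}, but we include a proof because everything rests on it. The new step is Theorem~\ref{thm:torus}: on any affine variety satisfying \eqref{eq:H}, a $\Gm$-fixed component meeting the smooth locus has rational singularities after normalization. Its proof combines localization in Hodge cohomology, in the spirit of Carrell and Lieberman \cite{CL}, with a splitting argument like that of Kov\'acs \cite{Kovacs}.

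For Theorem~\ref{thm:directed} we build a quiver variety from the Auslander--Reiten quiver of $A$. The idea of realizing ordinary orbits as strata of graded quiver varieties is due to Hernandez--Leclerc and Leclerc--Plamondon \cite{HL,LP}; see also \cite{KeSc}. Fixed loci of transpositions on quiver varieties were studied by Li \cite{Li}.

We do not determine which orbit closures are normal, and the method requires characteristic zero. We also leave open the case in which $\chi$ has finite order greater than one (Question~\ref{ques}).

\section{Algebras with anti-involution and their representations}\label{sec:symalg}

\subsection{Symmetric representation varieties}
Let $A$ be a basic finite-dimensional algebra with a complete set $e_1,\dots,e_n$ of primitive orthogonal idempotents. An \emph{anti-involution} is a linear anti-automorphism $a\mapsto a^*$ with $a^{**}=a$ that permutes the $e_i$. We write $e_i^*=e_{i^*}$.

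Fix $\epsilon=\pm1$. Let $W=\bigoplus_i W_i$ be a vector space with a nondegenerate bilinear form satisfying $\langle w,w'\rangle=\epsilon\langle w',w\rangle$. Denote adjoints by $\dagger$, and assume that the projections onto $W_i$ and $W_{i^*}$ are adjoint. Let $\rep_A(W)$ be the reduced affine scheme of algebra homomorphisms $N\colon A\to\End(W)$ sending each $e_i$ to the projection onto $W_i$. The group $GL(W_\bullet)=\prod_i GL(W_i)$ acts on it, and so does the involution
\begin{equation}\label{eq:sigma}
\sigma(N)(a)=N(a^*)^\dagger .
\end{equation}
The points of $\srep_A(W)=\rep_A(W)^\sigma$ are called \emph{orthogonal} modules if $\epsilon=1$ and \emph{symplectic} modules if $\epsilon=-1$. Let $K\leq GL(W_\bullet)$ be the subgroup of isometries. The \emph{symmetric orbit} of $M\in\srep_A(W)$ is $K\cdot M$, and its ordinary orbit is $\mathscr{O}_M=GL(W_\bullet)\cdot M$.

\begin{lemma}\label{lem:open}
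The orbit $K\cdot M$ is open in $\mathscr{O}_M^\sigma$.
\end{lemma}
\begin{proof}
The orbit map intertwines $g\mapsto(g^\dagger)^{-1}$ with $\sigma$. Its differential is surjective, and it remains surjective on the subspaces fixed by these involutions. Thus $K\to\mathscr{O}_M^\sigma$ is a submersion.
\end{proof}

\subsection{Examples}
\begin{example}\label{ex:algebras}
\begin{enumerate}[(i)]
\item Let $Q$ be a type $A$ quiver with an orientation reversing involution. This involution induces an anti-involution of $A=\CC Q$, and $\srep_A(W)$ is the space $\srep^\epsilon_Q(\mathbf{d})$ of \cite{KLR}.
\item Let $A=B\times B^{\mathrm{op}}$, with the anti-involution exchanging the factors. Symmetric orbits for $A$ are then ordinary orbits for $B$.
\item Let $A$ be the algebra of the equioriented commutative $2\times k$ grid, with the anti-involution given by a half turn. It is representation-directed for $k\leq4$; see \cite{EH} for Auslander--Reiten quivers of these algebras.
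\end{enumerate}
\end{example}

\section{Symplectic varieties and intersection Du Bois complexes}

\subsection{Symplectic varieties}\label{sec:sympl}
A \emph{symplectic variety} \cite{Beauville} is a normal variety $X$ with a symplectic form $\omega$ on $X_{\mathrm{reg}}$ that extends to a regular $2$-form on one, and hence every, resolution. Such a variety has rational singularities. Conversely, a variety with rational singularities and a symplectic form on its smooth locus is a symplectic variety \cite{Namikawa}.

The form defines a Poisson bracket on $\cO_X$. We use the following facts from \cite[Theorems~2.3 and~2.5]{Kaledin}. The variety $X$ is a finite disjoint union of smooth connected symplectic subvarieties, called its \emph{leaves}. The open leaf is $X_{\mathrm{reg}}$, and Hamiltonian vector fields span the tangent spaces of each leaf. The leaf closures are exactly the irreducible closed Poisson subvarieties, and their normalizations are symplectic varieties.

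\subsection{The complexes $\IO^p$}\label{sec:facts}
Let $X$ be an irreducible quasiprojective variety of dimension $d$, with intersection complex Hodge module $IC_X$. Put
\[
\IO^p_X=\operatorname{gr}^F_{-p}\operatorname{DR}(IC_X)[p-d]\ \in D^b_{\mathrm{coh}}(X).
\]
We need the following standard consequences of Saito's theory \cite{Saito88,Saito90}. See \cite[\S\S4,\,8]{KS} for an exposition.
\begin{enumerate}[(a)]
\item Let $\pi\colon Y\to X$ be a projective resolution that is an isomorphism over $X_{\mathrm{reg}}$. Then $\IO^p_X$ is a direct summand of $R\pi_*\Omega^p_Y$, with a complement supported on the singular locus.
\item We have $R\mathcal{H}om(\IO^p_X,\omega_X^\bullet)\cong\IO_X^{d-p}[d]$. Hence, at a scheme point $\eta$ of codimension $c$, the local cohomology $H^q_\eta(\IO_X^p)$ is Matlis dual to $\cH^{c-q}(\IO_X^{d-p})_\eta$.
\item We have $\cH^q(\IO^p_X)=0$ for $p+q>d$.
\item At a closed point $x$, the filtered analytic de Rham complex gives a spectral sequence
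\[
E_1^{p,q}=\cH^q(\IO^p_X)^{\mathrm{an}}_x\ \Longrightarrow\ \cH^{p+q-d}(IC_X)_x\otimes\CC .
\]
If $d>0$, then the abutment vanishes for $p+q=d$.
\item The analytification of $\IO^p_X$ near $x$ depends only on the analytic germ $(X,x)$. For smooth $E$ we have $\IO^p_{X\times E}\cong\bigoplus_a\IO^a_X\boxtimes\Omega_E^{p-a}$.
\item For a principal $\Gm$-bundle $\rho\colon X'\to X$ there is a distinguished triangle
\[
\rho^*\IO^p_X\longrightarrow\IO^p_{X'}\longrightarrow\rho^*\IO_X^{p-1}\xrightarrow{\ +1\ }.
\]
\end{enumerate}

\subsection{The vanishing theorem}
\begin{proposition}[{cf.\ \cite[Theorem~6.1]{Tighe}}]\label{prop:H}
Every quasiprojective symplectic variety satisfies \eqref{eq:H}.
\end{proposition}
\begin{proof}
Let $\dim X=2n$ and choose a resolution as in (a). For $p\leq n$ consider the composite
\[
L_p\colon\ \IO^p_X\longrightarrow R\pi_*\Omega^p_Y\xrightarrow{\ \wedge\,\omega^{n-p}\ }R\pi_*\Omega_Y^{2n-p}\longrightarrow\IO_X^{2n-p}.
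\]
It is an isomorphism over $X_{\mathrm{reg}}$. If every $L_p$ is an isomorphism on $X$, then \eqref{eq:H} follows from (c). We deduce this from the estimate
\begin{equation}\label{eq:star}
\codim\Supp\cH^q(\IO^p_X)\geq 2q+2\qquad\text{for all $p$ and all }q\geq1 .
\end{equation}

\emph{Step 1: $L_p$ is an isomorphism on any open set on which \eqref{eq:star} holds.} Suppose not. Let $\eta$ be a generic point of the support of the cone $C$ of $L_p$ in this open set. Its codimension $c$ is at least $2$, since $X$ is normal. By \eqref{eq:star}, the stalk at $\eta$ of every $\IO^a_X$ lies in degrees at most $c/2-1$, and hence so does $C_\eta$. By (b), the local cohomology at $\eta$ of every $\IO^a_X$ lies in degrees at least $c/2+1$. Thus the local cohomology of $C$ lies in degrees at least $c/2$. But $C_\eta$ is supported at $\eta$, so it equals its own local cohomology. Hence $C_\eta=0$, a contradiction.

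We now prove \eqref{eq:star} by induction on $n$. The case $n=0$ is trivial.

\emph{Step 2: points at which the bracket is nonzero.} Suppose that $f_1,f_2$ vanish at $x$ and that $\{f_1,f_2\}(x)\neq0$. Put $X_1=\{f_1=f_2=0\}$. The flows of the two Hamiltonian vector fields give an isomorphism of analytic germs $(X,x)\cong(X_1,x)\times(\CC^2,0)$. So near $x$ the variety $X_1$ has rational singularities, its smooth locus is $X_1\cap X_{\mathrm{reg}}$, and $\omega$ is nondegenerate on this smooth locus. Thus $X_1$ is a symplectic variety near $x$. The induction hypothesis and (e) give \eqref{eq:star} near $x$.

\emph{Step 3: the remaining points.} These points are leaves, so there are finitely many. We may therefore assume that $X$ is affine and that \eqref{eq:star} holds on $U=X\setminus\{x\}$. Since $x$ has codimension $2n$, it suffices to show that $\cH^q(\IO^p_X)_x=0$ for $q\geq n$. If $p+q>2n$, this is (c).

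Suppose that $q\geq n$ and $p+q<2n$, so that $p<n\leq q$. By (b) and (c) we have $H^q_x(\IO^p_X)=0$. Together with Step~1, this shows that the composite
\[
H^q(X,\IO_X^p)\longrightarrow H^q(U,\IO_X^p)\xrightarrow{\ L_p\ }H^q(U,\IO_X^{2n-p})
\]
is injective. It factors through $H^q(X,\IO_X^{2n-p})$, which vanishes by (c). Hence $\cH^q(\IO^p_X)=0$.

Finally suppose that $q\geq n$ and $p+q=2n$, and use the spectral sequence (d). The differentials leaving position $(p,q)$ vanish by (c). Those entering it start in positions $(p-r,q+r-1)$ with $r\geq1$, where the terms vanish by the previous paragraph. So $E_1^{p,q}=E_\infty^{p,q}=0$.
\end{proof}

\section{Fixed loci of a one-dimensional torus}

This section does not use a symplectic form.

\begin{theorem}\label{thm:torus}
Let $X$ be an irreducible affine variety satisfying \eqref{eq:H}, with an action of $\Gm$. Let $Z$ be the closure of a connected component $Z^\circ$ of $(X_{\mathrm{reg}})^{\Gm}$. Then the normalization of $Z$ has rational singularities.
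\end{theorem}

\subsection{The Borel construction}
For $m\geq1$ let $E=\CC^{m+1}\setminus\{0\}$. For a $\Gm$-variety $X$ write $X_m=(X\times E)/\Gm$. This is a fiber bundle over $\PP^m$ with fiber $X$.

\begin{lemma}\label{lem:borel}
For $X$ as in Theorem~\ref{thm:torus}, we have $H^q(X_m,\IO^p_{X_m})=0$ whenever $p<q<m$.
\end{lemma}
\begin{proof}
The bundles $\Omega^b_E$ are trivial, so they have no cohomology in degrees strictly between $0$ and $m$. By (e), the K\"unneth formula and \eqref{eq:H}, we get $H^q(\IO^p_{X\times E})=0$ for $p<q<m$. Let $\rho\colon X\times E\to X_m$ be the quotient map. By (f) there are exact sequences
\[
H^{q-1}(\rho^*\IO^{p-1}_{X_m})\longrightarrow H^q(\rho^*\IO^p_{X_m})\longrightarrow H^q(\IO^p_{X\times E}).
\]
Induction on $p$, starting from $\IO^{-1}=0$, shows that the middle term vanishes for $p<q<m$. The lemma follows because $\rho$ is affine and $\cO_{X_m}$ is a direct summand of $\rho_*\cO_{X\times E}$.
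\end{proof}

\subsection{Factoring the Euler class}
\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Choose an equivariant projective resolution $Y\to X$ that is an isomorphism over $X_{\mathrm{reg}}$. Let $F$ be the component of $Y^{\Gm}$ containing $Z^\circ$. Then $F$ is smooth and $F\to Z$ is a resolution. As $Z$ is affine, we must show that $H^j(F,\cO_F)=0$ for $0<j\leq\dim F$.

Let $c$ be the codimension of $F$ in $Y$, and fix $m>\dim X$. We obtain a resolution $\pi\colon Y_m\to X_m$ and a closed embedding $i$ of $F_m=F\times\PP^m$ in $Y_m$, again of codimension $c$. Let
\[
g\colon i_*\cO_{F_m}\to\Omega^c_{Y_m}[c],\qquad r\colon\Omega^c_{Y_m}\to i_*\Omega^c_{F_m}
\]
be the Gysin morphism and the restriction of forms. By the self-intersection formula, $rg$ sends $1$ to the top Chern class, in $H^c(F_m,\Omega^c_{F_m})$, of the normal bundle of $F_m$. On each $\{z\}\times\PP^m$ this bundle is $\bigoplus_{k=1}^c\cO(w_k)$. The $w_k$ are, up to a common sign, the weights of $\Gm$ on the normal space of $F$, so they are nonzero and independent of $z$. The restricted Chern class is therefore $\kappa h^c$, where $h$ is the hyperplane class and $\kappa=w_1\cdots w_c\neq0$.

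By (a) there is an idempotent endomorphism $e$ of $R\pi_*\Omega^c_{Y_m}$ that factors through $\IO^c_{X_m}$ and is the identity over the smooth locus of $X_m$. Put $R=\CC[X]^{\Gm}$. All our varieties map to $\Spec R$, and $Z\to\Spec R$ is a closed embedding. In the derived category of $R$-modules, let $\Theta$ be the composite
\begin{multline*}
\RG(F,\cO_F)\longrightarrow\RG(F_m,\cO_{F_m})\xrightarrow{\ g\ }\RG(Y_m,\Omega^c_{Y_m})[c]\xrightarrow{\ e\ }\RG(Y_m,\Omega^c_{Y_m})[c]\\
\xrightarrow{\ r\ }\RG(F_m,\Omega^c_{F_m})[c]\longrightarrow\RG(F,\cO_F)\otimes H^c(\PP^m,\Omega^c_{\PP^m})=\RG(F,\cO_F).
\end{multline*}
The last arrow is the K\"unneth projection, and the last identification uses $h^c$. We claim that $\Theta=\kappa\cdot\mathrm{id}$.

Choose $f\in R$ with $\emptyset\neq Z_f\subseteq Z^\circ$. Over $\Spec R_f$, the complex $R\pi_*i_*\cO_{F_m}$ is supported on the closed set $Z_f\times\PP^m$, which lies in the smooth locus of $X_m$. A morphism out of this complex is determined by its restriction to an open neighborhood of the support. Hence $eg=g$ over $\Spec R_f$. The localization $\Theta_f$ is thus an $R_f$-linear endomorphism of the cyclic module $\CC[Z_f]$ sending $1$ to $\kappa$. So $\Theta_f=\kappa\cdot\mathrm{id}$.

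The map $F\to\Spec R$ is proper, so the Grothendieck dual of $\RG(F,\cO_F)$ is $\RG(F,\omega_F)[\dim F]$. By Grauert--Riemenschneider vanishing this is the single module $H^0(F,\omega_F)$, placed in one degree. Duality therefore identifies $\Theta-\kappa\cdot\mathrm{id}$ with an endomorphism of this module that vanishes after inverting $f$. The module has no $f$-torsion, and the claim follows.

Thus $\Theta$ acts invertibly on $H^j(F,\cO_F)$. This action factors through $H^{c+j}(X_m,\IO^c_{X_m})$. For $0<j\leq\dim F$ we have $c<c+j<m$, so this group vanishes by Lemma~\ref{lem:borel}.
\end{proof}

\section{Proof of the main theorem}

We first treat groups that preserve the form.

\begin{lemma}\label{lem:symplfixed}
Let a reductive group $\Gamma_0$ act on an affine symplectic variety $X$, preserving $\omega$. Let $C$ be a connected component of $(X_{\mathrm{reg}})^{\Gamma_0}$. Then the normalization $X'$ of $\ol{C}$ is a symplectic variety.
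\end{lemma}
\begin{proof}
Let $S$ be a leaf containing a fixed point. Then $S$ is $\Gamma_0$-stable, and $S^{\Gamma_0}$ is smooth and symplectic. By averaging, its tangent spaces are spanned by the Hamiltonian vector fields of invariant functions on $X$. These vector fields are invariant, so they are tangent to $X^{\Gamma_0}$ and to each of its irreducible components. One such component is $\ol{C}$. Hence $\ol{C}$ contains every connected component of $S^{\Gamma_0}$ that it meets. It follows that $\ol{C}\setminus C$ is a finite union of even-dimensional varieties. As $\dim C$ is even, this boundary has codimension at least two.

Consequently $\omega|_C$ extends to $X'_{\mathrm{reg}}$. The extension is nondegenerate, because its top exterior power has no zeros in codimension one. Let $Y\to X$ be an equivariant resolution that is an isomorphism over $X_{\mathrm{reg}}$. The component of $Y^{\Gamma_0}$ containing $C$ is a resolution of $X'$, and $\omega$ restricts to a regular form on it.
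\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The leaf $S$ contains a fixed point, so it is $\Gamma$-stable. Replace $X$ by the normalization of $\ol{S}$, and replace $Z^\circ$ by the component of the fixed locus in the smooth part in which it is open and dense. This does not change the normalization of $\ol{Z^\circ}$. So we may assume that $S=X_{\mathrm{reg}}$.

Let $\Gamma_0=\ker\chi$, and let $C$ be the component of $(X_{\mathrm{reg}})^{\Gamma_0}$ containing $Z^\circ$. By Lemma~\ref{lem:symplfixed}, the normalization $X'$ of $\ol{C}$ is an affine symplectic variety. If $\chi$ is trivial, then $C=Z^\circ$ and we are done.

Otherwise $\Gamma/\Gamma_0\cong\Gm$ acts on $X'$, and $Z^\circ$ is open and dense in a component of $(X'_{\mathrm{reg}})^{\Gm}$. By Proposition~\ref{prop:H} and Theorem~\ref{thm:torus}, the closure of $Z^\circ$ in $X'$ has a normalization with rational singularities. This closure is finite and birational over the closure of $Z^\circ$ in $X$, so the two have the same normalization.
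\end{proof}

\section{Identifying symmetric orbit closures with fixed loci in quiver varieties}

In this section $A$ and $M\in\srep_A(W)$ are as in Theorem~\ref{thm:directed}.

\subsection{Morphisms between projectives}
Put $P_i=e_iA$, and let $S_i$ be its simple top. Let $\Mor$ be the category of morphisms $P\to P'$ between finitely generated projective right modules. Its indecomposable objects are the minimal presentations $p_L$ of the indecomposable right modules $L$, the objects $P_i\to0$, and the identity maps $z_i$ of the $P_i$. Let $\cC$ be the quotient of $\Mor$ by the ideal generated by the objects $P\to0$ and $0\to P$. The indecomposable objects of $\cC$ are the $z_i$ and the $p_L$ with $L$ nonprojective.

There are no nonzero maps from $z_i$ to $0\to P$, or from $P\to0$ to $z_j$. Hence
\begin{equation}\label{eq:corner}
\cC(z_i,z_j)=\Hom_A(P_i,P_j)=e_jAe_i .
\end{equation}
The Auslander--Reiten theory of $\Mor$ is developed in \cite{Bautista}. We verify the part that we need.

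\begin{lemma}\label{lem:sink}
\begin{enumerate}[(i)]
\item The natural map $p_{S_i}\to z_i$ is minimal right almost split in $\Mor$. It induces an isomorphism $\cC(-,p_{S_i})\cong\rad_\cC(-,z_i)$.
\item Let $0\to\tau L\to L'\to L\to0$ be almost split. Then the termwise split sequence $p_{\tau L}\to f\to p_L$ given by the horseshoe lemma is almost split in $\Mor$. It induces an exact sequence
\[
\cC(-,p_{\tau L})\longrightarrow\cC(-,f)\longrightarrow\rad_\cC(-,p_L)\longrightarrow0 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A morphism from $g\colon P\to P'$ to $z_i$ is the same as a map $u\colon P'\to P_i$. If the morphism is not a retraction, then $ug$ has image in $\rad P_i$, so the morphism factors through $p_{S_i}$. Two such factorizations differ by a map that factors through $P\to0$. This proves both statements.

(ii) Let $g\to p_L$ be a morphism that is not a retraction. By minimality of $p_L$, the induced map on cokernels is not a retraction, so it lifts to $L'$. After subtracting a morphism that factors through $f$, we may assume that the map on cokernels is zero. Our morphism is then the sum of one factoring through an identity object and one factoring through an object $P\to0$. The first lifts to $f$ because the sequence is termwise split. The second lifts because $\ker f\to\ker p_L$ is surjective, by the snake lemma. So the nonsplit map $f\to p_L$ is right almost split. Its kernel is indecomposable, so the sequence is almost split. The resulting presentation of $\rad(-,p_L)$ passes to the quotient $\cC$.
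\end{proof}

Let $\Delta$ be the quiver of $\cC$. By Lemma~\ref{lem:sink}, its arrows between the vertices $p_L$ are those of the Auslander--Reiten quiver of $A$. Its other arrows are $p_{S_i}\to z_i$, when $S_i$ is not projective, and $z_i\to p_{\tau^{-1}S_i}$, when $S_i$ is not injective. Thus $\Delta$ has no oriented cycles. It has no multiple arrows, since $A$ has finite representation type.

Put $\tau p_L=p_{\tau L}$ if $\tau L$ is nonprojective, and leave $\tau$ undefined at the other vertices. When $\tau y$ is defined, the arrows $a\colon y'\to y$ correspond bijectively to the arrows $a^-\colon\tau y\to y'$. There is at least one such arrow, because the map $f$ in Lemma~\ref{lem:sink}(ii) is nonzero.

\subsection{The double quiver and the mesh relations}
The arrows of $\Delta$ are partitioned into maximal chains $a,a^-,a^{--},\dots$. Define a quiver $H$ whose vertices are the $\tau$-orbits of vertices of $\Delta$. Each chain contributes a pair of opposite arrows $h,\bar h$ to $H$, and the members of the chain lie alternately over $h$ and over $\bar h$. A chain with one member also contributes both arrows. We write $s(h)$ and $t(h)$ for the source and target of $h$. The orbits $\{z_i\}$ are called \emph{framing vertices}. No arrow joins two of them.

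Choose signs with $\varepsilon(\bar h)=-\varepsilon(h)$, and put $\varepsilon(a)=\varepsilon(h)$ if $a$ lies over $h$. When $\tau y$ is defined, put
\[
r_y=\sum_{a\colon y'\to y}\varepsilon(a)\,a\,a^-\ \in\CC\Delta .
\]

Let $\Lambda$ be the endomorphism algebra in $\cC$ of the direct sum of the vertices of $\Delta$. The functor $\Hom_A(-,A)$, twisted by the anti-involution, is a duality of $\cC$ whose square is isomorphic to the identity. It induces an orientation reversing involution of $\Delta$, written $y\mapsto y^*$ and $a\mapsto a^*$. Identify the dual of each $y$ with $y^*$, using the canonical identification for the $z_i$. We obtain an anti-automorphism $\delta$ of $\Lambda$, which restricts to the anti-involution of $A$ under \eqref{eq:corner}.

\begin{proposition}\label{prop:mesh}
The involution of $\Delta$ induces an orientation reversing involution $h\mapsto h^*$ of $H$ that commutes with $h\mapsto\bar h$. We can choose $\delta$, an isomorphism $\Lambda\cong\CC\Delta/(r_y)$, and scalars $c_h\in\CC^\times$ so that
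\begin{equation}\label{eq:c}
\delta(a)=c_h\,a^*\quad\text{for every $a$ over $h$},\qquad c_h\,c_{\bar h}=-\varepsilon(h)\varepsilon(h^*).
\end{equation}
\end{proposition}
\begin{proof}
\emph{The presentation.} Order the vertices compatibly with the arrows, and choose the irreducible maps ending at $y$ by induction on $y$. If $\tau y$ is undefined, choose them arbitrarily. Otherwise the maps $a^-$ have already been chosen. They are components of a minimal left almost split map out of $\tau y$ in $\Mor$, and we take the $\varepsilon(a)a$ to be the corresponding components of its cokernel. This defines a homomorphism $\CC\Delta/(r_y)\to\Lambda$. By Lemma~\ref{lem:sink}, the radical of the functor represented by $y$ has the same presentation on both sides, in terms of earlier vertices. So the homomorphism is an isomorphism, by induction on $y$.

\emph{Compatibility with $\delta$.} We may assume that $\Delta$ has an arrow. Let $\mathcal{G}$ be the group of automorphisms of $\Lambda$ that fix the vertex idempotents and act by a scalar on $\rad\Lambda/\rad^2\Lambda$. It is an extension of $\Gm$ by a unipotent group, and the grading by path length gives a maximal torus.

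Each vertex has endomorphism ring $\CC$, so $\delta^2$ is conjugation by a linear combination of the vertex idempotents. Thus $\delta$ is a semisimple element of $GL(\Lambda)$. It normalizes $\mathcal{G}$, so it normalizes a maximal torus of $\mathcal{G}$ by \cite[Theorem~7.5]{Steinberg}. It centralizes this torus, since it acts trivially on the quotient $\Gm$. Maximal tori are conjugate. After changing the presentation by an element of $\mathcal{G}$, we may therefore assume that $\delta$ preserves path length. Then $\delta(a)=c_aa^*$ for some $c_a\in\CC^\times$.

\emph{The scalars.} The same formula defines an anti-automorphism of $\CC\Delta$, which preserves the span of the $r_y$. Hence $\tau((\tau y)^*)=y^*$ and $\delta(r_y)=u_y\,r_{(\tau y)^*}$ for some $u_y\in\CC^\times$. In particular the involution of $\Delta$ permutes the $\tau$-orbits and the chains, reversing each. This gives the involution of $H$.

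Rescaling the identification of the dual of $y$ with $y^*$ by a scalar $\phi(y)$ multiplies $u_y$ by the ratio of $\phi(y)$ and $\phi(\tau y)$. Each $\tau$-orbit is a finite string, so we can arrange that all $u_y=1$ while keeping $\phi(z_i)=1$. Comparing coefficients in $\delta(r_y)=r_{(\tau y)^*}$ gives, for $a$ over $h$,
\[
c_a\,c_{a^-}=\varepsilon(a)\,\varepsilon((a^-)^*)=-\varepsilon(h)\varepsilon(h^*).
\]
The right side is unchanged when $h$ is replaced by $\bar h$. So $c_a=c_{a^{--}}$, and $c_a$ depends only on $h$. If no arrow lies over $\bar h$, define $c_{\bar h}$ by \eqref{eq:c}.
\end{proof}

\subsection{The orbit as a graded stratum}
A left $A$-module $N$ defines a functor on $\cC$, and hence a $\Lambda$-module, by
\[
V_N(f)=\im\bigl(f\otimes 1\colon P\otimes_AN\to P'\otimes_AN\bigr)\qquad\text{for }f\colon P\to P'.
\]
Its restriction to the $z_i$ is $N$. Put $V(y)=V_M(y)$, so that $V(z_i)=W_i$. For a $\tau$-orbit $o$ put $V_o=\bigoplus_{y\in o}V(y)$. Define
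\[
\bM=\bigoplus_{h\in H}\Hom(V_{s(h)},V_{t(h)}),\qquad
\omega=\sum_{h\in H}\varepsilon(h)\operatorname{tr}(dB_h\wedge dB_{\bar h}),\qquad
\mu_o(B)=\sum_{t(h)=o}\varepsilon(h)B_hB_{\bar h}.
\]
Here and in $G=\prod_oGL(V_o)$, the index $o$ runs over the nonframing vertices. The reduced quotient $X=\mu^{-1}(0)/\!\!/G$ is an affine Nakajima quiver variety. It is a symplectic variety by \cite[Theorem~1.2]{BS}.

Call $B\in\mu^{-1}(0)$ \emph{regular} if it is generated by the spaces $W_i$ and has no nonzero subrepresentation vanishing at all framing vertices. The regular points form a principal $G$-bundle over a smooth open subset $X^\circ\subseteq X$, whose symplectic form is the reduction of $\omega$ \cite{Nakajima}.

Choose integers $\deg y$ with $\deg z_i=0$ and $\deg\tau y=\deg y-1$. There are unique integers $m_h$ such that $m_h+m_{\bar h}=1$ and $m_h=\deg y-\deg y'$ for every arrow $y'\to y$ over $h$. Conversely, any $y'\in s(h)$ and $y\in t(h)$ with $\deg y-\deg y'=m_h$ are joined by an arrow over $h$. Indeed, a chain continues in each direction until one of its two $\tau$-orbits ends.

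Let $\lambda(t)\in G$ act on $V(y)$ by $t^{\deg y}$, and let $t\in\Gm$ act on $\bM$ by
\[
B_h\longmapsto t^{m_h}\lambda(t)^{-1}B_h\lambda(t).
\]
This action multiplies $\omega$ by $t$ and descends to $X$. By the previous paragraph, its fixed vectors in $\bM$ are the representations of $\Delta$ on the spaces $V(y)$. By Proposition~\ref{prop:mesh}, its fixed points in $\mu^{-1}(0)$ are the $\Lambda$-module structures on these spaces. Let $\mathscr{U}$ be the set of regular fixed points in $\mu^{-1}(0)$, and let $O\subseteq X^\circ$ be its image.

\begin{proposition}\label{prop:orbit}
The set $O$ is open in $(X^\circ)^{\Gm}$. Restriction of modules from $\Lambda$ to $A$ induces an isomorphism $\ol{O}\cong\ol{\mathscr{O}_M}$ that carries $O$ onto $\mathscr{O}_M$.
\end{proposition}
\begin{proof}
The quotient map from the regular points to $X^\circ$ is an equivariant submersion of smooth varieties. So the induced map $\mathscr{U}\to(X^\circ)^{\Gm}$ on fixed loci is a submersion, and $O$ is open.

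Let $f\colon P\to P'$. The natural maps $\mathrm{id}_P\to f\to\mathrm{id}_{P'}$ induce a surjection $P\otimes_AN\to V_N(f)$ and an injection $V_N(f)\to P'\otimes_AN$. So $V_N$ is generated by its values at the $z_i$, and it has no nonzero submodule vanishing at all $z_i$. A $\Lambda$-module with these two properties is determined by its restriction $N$ to $A$. Namely, it is the image of the canonical map from the module induced from $N$ to the module coinduced from $N$. For a $\Gm$-fixed point the two properties are equivalent to regularity, since the relevant smallest and largest subrepresentations are graded.

Thus $V_M\in\mathscr{U}$, and every point of $\mathscr{U}$ is isomorphic to $V_N$, where $N\in\rep_A(W)$ is its restriction. The equalities $\dim V_N(y)=\dim V_M(y)$ give $\dim L\otimes_AN=\dim L\otimes_AM$ for every indecomposable $L$. The dual of $L\otimes_AN$ is $\Hom_A(N,\Hom_\CC(L,\CC))$, and a module is determined by these dimensions \cite{Auslander}. Hence $N\cong M$. As restriction is $GL(W_\bullet)$-equivariant, it maps $\mathscr{U}$ onto $\mathscr{O}_M$.

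The algebra $\CC[X]$ is generated by the traces of cycles and the matrix entries of paths between framing vertices \cite{Lusztig}. On $\mathscr{U}$ the traces of nontrivial cycles vanish, because $\Delta$ has no oriented cycles. By \eqref{eq:corner}, the remaining generators span the matrix entries of the maps $N(a)$ for $a\in\rad A$. So $\CC[\ol{O}]$ and $\CC[\ol{\mathscr{O}_M}]$ are the same subalgebra of the functions on $\mathscr{U}$.
\end{proof}

\subsection{Extending the involution}
The duality of $\cC$ transposes the maps $f\otimes1$, and $\sigma(M)=M$. Hence $\dim V(y)=\dim V(y^*)$. Choose an isomorphism of each $V(y)$ with the dual space of $V(y^*)$, using the bilinear form on $W$ when $y=z_i$. With transposes taken through these isomorphisms, define a linear automorphism of $\bM$ by
\[
\tilde\sigma(B)_h=c_h\,(B_{h^*})^{T}.
\]
By \eqref{eq:c} we have
\[
\tilde\sigma^*\omega=-\omega,\qquad \mu_o(\tilde\sigma B)=\mu_{o^*}(B)^{T}.
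\]
Also $\tilde\sigma$ normalizes the action of $G$, so it acts on $X$. It sends a $\Lambda$-module to its dual with respect to $\delta$. This operation exchanges the two conditions defining regularity, and $\delta$ restricts to the anti-involution of $A$. Therefore $\tilde\sigma$ preserves $\mathscr{U}$ and $O$, and it acts on $O\cong\mathscr{O}_M$ as the involution $\sigma$ of \eqref{eq:sigma}.

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
Let $D$ be the torus of rescalings $B_h\mapsto d_hB_h$ for which $d_hd_{\bar h}$ is independent of $h$. It acts on $X$, and our $\Gm$ acts on $X$ through it. The automorphism $\tilde\sigma$ normalizes $D$. Its square multiplies $B_h$ by $c_hc_{h^*}$, up to an element of $G$ and the sign $\epsilon$ on the arrows at framing vertices. By \eqref{eq:c}, the square lies in $GD$.

So $D$ and $\tilde\sigma$ generate an algebraic group of automorphisms of $X$ whose identity component is a torus. Let $\Gamma$ be the closed subgroup generated by $\Gm$ and $\tilde\sigma$. It is reductive. Unless $X$ is a point, in which case there is nothing to prove, it rescales $\omega$ by a character with infinite image.

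By Proposition~\ref{prop:orbit}, the set $O\cap X^\Gamma\cong\mathscr{O}_M^\sigma$ is open in $(X_{\mathrm{reg}})^\Gamma$. By Lemma~\ref{lem:open}, each connected component of $K\cdot M$ is therefore open and dense in a connected component of $(X_{\mathrm{reg}})^\Gamma$. Its closures in $X$ and in $\srep_A(W)$ are isomorphic, again by Proposition~\ref{prop:orbit}. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Singularities of orbit closures}\label{sec:consequences}

We conclude by returning to the families mentioned in the introduction.

\begin{corollary}
The normalization of each of the following has rational singularities.
\begin{enumerate}[(i)]
\item An orbit closure for a symmetric quiver of type $A$, with either sign $\epsilon$.
\item A Borel orbit closure in $GL(2d)/O(2d)$.
\item An ordinary orbit closure for a representation-directed algebra, such as the path algebra of a quiver of type $E_6$, $E_7$ or $E_8$.
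\item The closure of a $G_0$-orbit in $\mathfrak{g}_1$, where $\mathfrak{g}=\bigoplus_{i\in\ZZ}\mathfrak{g}_i$ is a graded semisimple Lie algebra and $G_0$ is the connected subgroup of the adjoint group with Lie algebra $\mathfrak{g}_0$.
\end{enumerate}
In particular, any of these varieties that is normal is Cohen--Macaulay.
\end{corollary}
\begin{proof}
Parts (i) and (iii) follow from Theorem~\ref{thm:directed} and Example~\ref{ex:algebras}. By \cite{KLR}, every singularity occurring in (ii) is smoothly equivalent to one occurring in (i). Normalization commutes with smooth base change, so (ii) follows.

For (iv), take $X$ to be the nilpotent cone, whose leaves are the nilpotent orbits. Let $t\in\Gm$ act on $\mathfrak{g}_i$ by $t^{1-i}$. This action multiplies the symplectic form by $t$, and its fixed locus is $\mathfrak{g}_1$. For $x\in\mathfrak{g}_1$ we have $[\mathfrak{g},x]\cap\mathfrak{g}_1=[\mathfrak{g}_0,x]$. So the $G_0$-orbits are the connected components of the intersections of $\mathfrak{g}_1$ with the leaves, and Theorem~\ref{thm:main} applies.
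\end{proof}

Normalization cannot be omitted from Theorem~\ref{thm:main} or Theorem~\ref{thm:directed}, by the examples with $\epsilon=1$ in \cite{Lovett,Lorincz,KLR}.

The proof of Theorem~\ref{thm:torus} uses the nonvanishing of an equivariant Euler class with complex coefficients. For a finite group this class vanishes in positive codimension, so our argument does not settle the following question.

\begin{question}\label{ques}
Does Theorem~\ref{thm:main} hold when $\chi$ has finite order greater than one?
\end{question}

A positive answer would cover the nilpotent orbits of all symmetric pairs and of all periodically graded semisimple Lie algebras.

\end{document}
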